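\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{On Gridless Separation of Linearly Many Sinusoids From a Constant Fraction of Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with line spectral estimation when some of the $M$ samples are replaced by outliers of arbitrary size. Existing gridless guarantees allow either a vanishing fraction of outliers or fewer than $\sqrt M$ sinusoids. We analyze the estimator that fits a Toeplitz-plus-diagonal covariance, as in gridless SPICE (GLS). We prove that it corrects any fixed fraction below $1/2$ of randomly located outliers, whose values may be chosen by an adversary. The number of separated sinusoids recovered exactly is of order $M$ if the frequencies are randomly located, of order $M/\ln M$ if only the phases are random, and of order $\sqrt M$ if neither is random. All three orders are optimal for this estimator, and the first two are optimal for any estimator. Missing data and dense noise of unknown level are covered. The main tool is an $\ell_1$ uncertainty principle with no factor $\ln M$. It also shows that basis pursuit separates a linear number of randomly located spikes and sines with arbitrary coefficients.
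\end{abstract}

\begin{IEEEkeywords}
Line spectral estimation, outliers, atomic norm, gridless SPICE (GLS), spikes and sines, uncertainty principle.
\end{IEEEkeywords}

\section{Introduction}
Separating sinusoids from impulses is one of the oldest model problems of sparse signal processing. It arises whenever a spectrum has to be estimated in the presence of sensor failures or impulsive interference. Let $J=\{-n,\dots,M-1-n\}$ with $n=\lfloor (M-1)/2\rfloor$, and consider the samples
\begin{equation}
y_j=z^o_j+e_j,\qquad z^o_j=\sum_k s_ke^{i2\pi jf_k},\qquad j\in\Omega\subset J. \label{eq:model}
\end{equation}
The frequencies $f_k\in[0,1)$ and the amplitudes $s_k\in\bC\setminus\{0\}$ are unknown. The data are complete if $\Omega=J$ and incomplete otherwise. On an unknown set $B\subset\Omega$ the errors $e_j$ are arbitrary, and these samples are called outliers. On $G=\Omega\setminus B$ the errors are zero or small. The question is how many sinusoids and how many outliers a convex method can handle at the same time.

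For frequencies on the Fourier grid this is the problem of spikes and sines. Basis pursuit separates all combinations of up to order $\sqrt M$ terms, and the Dirac comb shows that this order is the worst-case limit \cite{DH}. With random supports and random phases the order improves to $M/\ln M$ \cite{CR,Tropp1}. Experiments suggest that a linear number of terms is recoverable \cite{DH,CR}. Linear independence is known at that size \cite{Tropp2}, and so is recovery when the Fourier basis is replaced by a uniformly random basis \cite{MT}. To our knowledge, exact recovery of linearly many spikes and sines has remained unproved. A constant fraction of outliers is allowed in \cite{NT,Li}, which need order $K\ln^2M$ samples for $K$ sinusoids with random signs. Any fraction below $1/2$ is allowed in \cite{CD}, with a sample size polynomial in $K$.

Gridless methods based on the atomic norm remove the restriction to a grid \cite{CF,FG,TBSR,BTR}, but less is known about their behavior under outliers. Hankel matrix completion corrects a constant fraction of outliers from order $K^2\ln^3M$ samples under an incoherence condition \cite{CC}. Nonconvex least absolute deviation fitting is studied in \cite{NK}. The closest work is that of Fernandez-Granda, Tang, Wang and Zheng \cite{FTWZ}. For complete data and frequency separation $2.52/(M-1)$, they prove exact recovery of $O(M/\ln^2M)$ sinusoids from $O(M/\ln^2M)$ randomly located outliers. The phases of both the sinusoids and the outliers must be independent and uniform. They leave open whether the phase assumptions can be removed, and whether recovery is stable under additional dense noise.

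Our starting point is the gridless SPICE (GLS) method of Yang and Xie \cite{YX}, which extends SPICE \cite{SBL}. Its idea is to fit a covariance consisting of a positive semidefinite Toeplitz matrix and a free diagonal. They show that this fit is an atomic norm problem with an $\ell_1$ loss. They note that such a loss should resist outliers, but they do not study recovery under outliers. We use this formulation to obtain the following results, stated here for complete data and a fixed outlier fraction $\rho\in(0,1/2)$.
\begin{enumerate}
\item Order $M$ sinusoids with randomly located, separated frequencies are recovered exactly. The amplitudes and the outlier values are arbitrary.
\item In the setting of \cite{FTWZ}, with fixed frequencies and random signal phases, order $M/\ln M$ sinusoids are recovered. No assumption on the outlier phases is needed, and no estimator can improve this order.
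\item The randomness of the signal phases cannot be removed from the theorem of \cite{FTWZ}. For arbitrary separated signals the method reaches order $\sqrt M$ and no more, whatever its regularization parameter.
\item Recovery is stable under dense noise, whose level need not be known. For a small constant $\rho$, the guarantees hold for GLS itself, which has no tuning parameter.
\item Basis pursuit recovers a linear number of randomly located terms with arbitrary coefficients from any two bases of coherence $O(M^{-1/2})$.
\end{enumerate}

We use the following notation. Vectors and matrices are in boldface, and $\ip{\m z,\m w}=\m w^H\m z$. A set in a subscript selects entries of a vector or rows of a matrix. For a frequency, $|f|$ is the distance from $f$ to the nearest integer. Put $\lambda(x)=\ln(e/x)$ for $0<x\le1$. A Bernoulli set of density $\theta$ contains each index independently with probability $\theta$. The positive constants $c$ and $C$ may change from line to line. They are absolute unless stated otherwise. Throughout, $M\ge3$.

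Section \ref{sec:prelim} defines the estimator and collects known results. Section \ref{sec:UP} proves the uncertainty principle. Section \ref{sec:main} derives the recovery guarantees, and Section \ref{sec:converse} shows that their orders are sharp. Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Atomic Norm and Grid-based $\ell_1$ Norm}
Let $\m a(f)=(e^{i2\pi jf})_{j\in J}$. The atomic norm $\nm{\m z}_\cA$ is the least value of $\sum_l|s_l|$ over the finite decompositions $\m z=\sum_ls_l\m a(f_l)$. To a vector $\m w$ we attach the polynomial $W(f)=\m a(f)^H\m w$, written with the corresponding capital letter. Then
\begin{equation}
\nm{\m z}_\cA=\sup\left\{|\ip{\m z,\m w}|:\ \nm{W}_{L^\infty}\le1\right\}. \label{eq:dual}
\end{equation}

A \emph{bounded dictionary} is a matrix $\m\Phi\in\bC^{M\times N}$ of rank $M$, with $N\le8M$, whose entries have modulus at most one. It defines the norm $\nm{\m z}_{\m\Phi}=\min\{\nm{\m x}_1:\m\Phi\m x=\m z\}$, which satisfies
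\begin{equation}
\nm{\m z}_\infty\le\nm{\m z}_{\m\Phi},\qquad |\ip{\m z,\m w}|\le\nm{\m z}_{\m\Phi}\nm{\m\Phi^H\m w}_\infty. \label{eq:holder}
\end{equation}
The \emph{grid dictionary} has the $N=8M$ columns $\m a(l/N)$. For this dictionary, the inequality $(1-\pi M/N)\nm{\m z}_{\m\Phi}\le\nm{\m z}_\cA$ of \cite[Section III-C]{YX} gives
\begin{equation}
\nm{\m z}_{\m\Phi}\le2\nm{\m z}_\cA. \label{eq:grid}
\end{equation}

\subsection{Gridless Covariance Fitting}
Let $T(\m u)$ be the Hermitian Toeplitz matrix with first row $\m u$. Let $\m R$ be its principal submatrix on $\Omega$ plus $\mathrm{diag}(\m\sigma)$. For $\mu>0$ consider the semidefinite program
\begin{equation}
\min_{T(\m u)\ge\m0,\ \m\sigma\succeq\m0}\ \mu^2u_1+\sum_{j\in\Omega}\sigma_j+\m y_\Omega^H\m R^{-1}\m y_\Omega. \label{eq:GLS}
\end{equation}
For singular $\m R$ the last term is defined as a limit. When $\mu^2=|\Omega|$, the first two terms equal $\mathrm{tr}(\m R)$, and (\ref{eq:GLS}) is heteroscedastic GLS up to a scaling of $\m R$.

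The equivalence proved in \cite[Theorem 2]{YX} holds for every $\mu$, as follows. The matrices $T(\m u)\ge\m0$ are exactly those with a Vandermonde decomposition $\sum_lt_l\m a(f_l)\m a(f_l)^H$, $t_l>0$, and then $u_1=\sum_lt_l$. By \cite[Lemma 4]{YX}, the last term of (\ref{eq:GLS}) is the minimum of $\sum_l|s_l|^2/t_l+\sum_j|v_j|^2/\sigma_j$ subject to $\m y_\Omega=\sum_ls_l\m a_\Omega(f_l)+\m v$. Minimizing over $t_l$ and $\sigma_j$ gives $t_l=|s_l|/\mu$ and $\sigma_j=|v_j|$. Up to a factor of two, what remains is
\begin{equation}
\min_{\m z\in\bC^M}\ \mu\nm{\m z}_\cA+\nm{\m y_\Omega-\m z_\Omega}_1. \label{eq:LAD}
\end{equation}
Thus a solution of (\ref{eq:GLS}) yields a minimizer $\widehat{\m z}=\sum_l\widehat s_l\m a(\widehat f_l)$ of (\ref{eq:LAD}) with $\sum_l|\widehat s_l|=\nm{\widehat{\m z}}_\cA$. We call any minimizer together with such a decomposition a \emph{solution}. The program of \cite{FTWZ} is (\ref{eq:LAD}) with $\Omega=J$ and $\mu=\sqrt M$.

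\subsection{Known Results}\label{sec:tools}
We need only one result from the theory of super-resolution.

\begin{lem}[{\cite[Proposition 2.3]{FG}}]\label{lem:FG}
Let $m\ge10^3$ be an integer, and let $|f_k-f_l|\ge1.26/m$ for $k\ne l$. For any unimodular numbers $\phi_k$ there is a trigonometric polynomial $V$ of degree at most $m$ with $V(f_k)=\phi_k$ and $|V|\le1$.
\end{lem}

We also use two classical facts \cite{Zyg}. Bernstein's inequality gives $\nm{W'}_{L^r}\le\pi M\nm{W}_{L^r}$ for $1\le r\le\infty$ and $W$ of degree at most $M/2$. By the theorem of M.~Riesz, Fourier partial sums over intervals are uniformly bounded on $L^{4/3}$.

The probabilistic tools are symmetrization, the bounded differences inequality, and the following statements. Those without a reference can be found in \cite{BLM}.
\begin{enumerate}
\item[(a)] (Sudakov--Fernique) If every increment of a centered Gaussian process has variance at most that of a second one, then its expected supremum is at most that of the second.
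\item[(b)] (\v Sid\'ak \cite{Sidak}) For centered jointly Gaussian $X_l$, $\Pr(\max_l|X_l|\le t)\ge\prod_l\Pr(|X_l|\le t)$.
\item[(c)] A $1$-Lipschitz function $D$ of a standard Gaussian vector satisfies $\Pr(D\le ED-t)\le e^{-t^2/2}$.
\item[(d)] Consider at most $2M$ sums, each of independent centered real variables $X_l$ with $\sum_lE|X_l|^r\le\frac{r!}2vb^{r-2}$ for all integers $r\ge2$. Their largest modulus has expectation at most $C(\sqrt{v\ln M}+b\ln M)$.
\item[(e)] (Talagrand; see \cite{Massart}) Let $Z$ be the supremum of $|\sum_j(h_j(X_j)-Eh_j(X_j))|$ over a separable family $(h_j)$, with independent $X_j$. If $|h_j|\le U$ and each sum has variance at most $v$, then $\Pr\big(Z>2EZ+C(\sqrt{vt}+Ut)\big)\le e^{-t}$.
\end{enumerate}

\section{An $\ell_1$ Uncertainty Principle for Random Sets}\label{sec:UP}
We show that a random set carries its proportional share of the $\ell_1$ norm of every vector, up to an error controlled by a dictionary norm. A union bound over the dictionary would put a factor $\sqrt{\ln M}$ in this error. To avoid it, we use the fact that few vectors are small in both norms at once.

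\subsection{Basic Lemmas}
The first lemma is a variant of the entropy estimates of Maurey and Carl \cite{Carl}; see \cite{RV} for their use in Fourier sampling.

\begin{lem}\label{lem:cover}
Let $\m\Psi\in\bC^{N\times M}$, $N\le8M$, have columns of $\ell_4$ norm at most $bM^{1/4}$, and let $\mathcal V=\{\m\Psi\m x:\nm{\m x}_1\le1\}$. For each integer $1\le k\le M$, the set $\mathcal V$ is covered by at most $\exp(Ck\lambda(k/M))$ balls of $\ell_\infty$ radius $CbM^{1/4}k^{-3/4}$.
\end{lem}
\begin{IEEEproof}
Each $\m v\in\mathcal V$ is the mean of a random vector $\m Y$ that takes the value $\m0$ or equals a column of $\m\Psi$ multiplied by $\pm2$ or $\pm2i$. Let $\overline{\m Y}$ be the average of $k$ independent copies, and put $\m r=\m v-\overline{\m Y}$. In each of the $2N$ real coordinates,
\[
Er_l^4\le3k^{-2}E(Y_l-EY_l)^4\le48k^{-2}EY_l^4.
\]
Some realization therefore satisfies $\sum_lr_l^4\le768b^4Mk^{-2}=kh^4$, where $h=768^{1/4}bM^{1/4}k^{-3/4}$.

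Round each $r_l/h$ toward zero to an integer $\iota_l$. Then $|\iota_l|\le(r_l/h)^4$, so that $\sum_l|\iota_l|\le k$. Moreover, $\m v$ is within $\sqrt2h$ of $\overline{\m Y}+h\m\iota$ in $\ell_\infty$. The number of possible pairs $(\overline{\m Y},\m\iota)$ is at most $\binom{4M+k}{k}\binom{4N+k}{k}\le(33eM/k)^{2k}$.
\end{IEEEproof}

Let $\m\xi\in\bC^M$ have independent standard Gaussian real and imaginary parts. The next proof chains down to an intermediate scale. It treats the remainder by (b), in the spirit of Gluskin's work on discrepancy \cite{Gluskin}.

\begin{lem}\label{lem:width}
Let $\m\Phi$ be a bounded dictionary and let $\mathcal V$ be as in Lemma \ref{lem:cover}. Suppose that $\nm{\m u}_{\m\Phi}\le a$ and $\m\Phi^H\m u\in\mathcal V$ for all $\m u\in\cU$. Then, for every index set $A$ and every integer $1\le k\le M$,
\begin{equation}
E\sup_{\m u\in\cU}\Re\ip{\m u_A,\m\xi_A}\le C\sqrt{\lambda(k/M)}\left(a\sqrt{|A|}+\sqrt{ab}\,(Mk)^{1/8}\right). \label{eq:width}
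\end{equation}
\end{lem}
\begin{IEEEproof}
At the cost of a constant factor, assume that $k$ is a power of two. By (\ref{eq:holder}),
\[
\nm{\m u-\m u'}_2^2\le2a\nm{\m\Phi^H(\m u-\m u')}_\infty\qquad(\m u,\m u'\in\cU).
\]
For each $l\le k$, Lemma \ref{lem:cover} thus gives a map $\pi_l:\cU\to\cU$ with at most $\exp(Cl\lambda(l/M))$ values and
\[
\nm{\m u-\pi_l\m u}_2\le r_l\triangleq C\sqrt{ab}\,M^{1/8}l^{-3/8}.
\]
In the same way $\nm{\m u}_2\le r_1$.

Write $\pi_k\m u=\pi_1\m u+\sum_{l=2,4,\dots,k}(\pi_l\m u-\pi_{l/2}\m u)$. The maximum of $H$ centered Gaussian variables of variance at most $r^2$ has mean at most $r\sqrt{2\ln H}$. Hence
\[
E\sup_{\m u}\Re\ip{(\pi_k\m u)_A,\m\xi_A}\le C\sum_{l=1,2,4,\dots,k}r_l\sqrt{l\lambda(l/M)}\le C\sqrt{ab\,\lambda(k/M)}\,(Mk)^{1/8}.
\]
The last step uses $\lambda(2^{-j}k/M)\le(1+j)\lambda(k/M)$.

It remains to treat $\m v=\m u-\pi_k\m u$. Let $\mathcal K$ be the set of $\m x\in\bC^A$ for which all real and imaginary parts of $\m\Phi_A^H\m x$ have modulus at most $t=\sqrt{2|A|\lambda(k/M)}$. For $\m x=\m\xi_A$ these are at most $16M$ Gaussian variables of variance at most $|A|$. By (b),
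\[
\Pr(\m\xi_A\in\mathcal K)\ge\left(1-\frac{k}{eM}\right)^{16M}\ge e^{-12k}.
\]
Let $D$ be the Euclidean distance from $\m\xi_A$ to $\mathcal K$. By (c), $\Pr(D=0)\le e^{-(ED)^2/2}$, so $ED\le\sqrt{24k}$. Splitting $\m\xi_A$ into its nearest point in $\mathcal K$ and a vector of length $D$ gives
\[
|\ip{\m v_A,\m\xi_A}|\le\sqrt2\,t\nm{\m v}_{\m\Phi}+D\nm{\m v}_2\le2\sqrt2\,at+Dr_k.
\]
The expectation of this bound is at most the right side of (\ref{eq:width}).
\end{IEEEproof}

\subsection{The Uncertainty Principle}
The matrix $\m P$ below allows a fixed low-dimensional component to be left out of the error term. The choice $\m P=\m0$, $\nu=0$ is permitted, and then $C_0$ is absolute.

\begin{thm}\label{thm:UP}
Let $\m\Phi$ be a bounded dictionary. Let $\m P\in\bC^{M\times M}$ have columns $\m p_j$ satisfying
\begin{equation}
\nm{\m p_j}_2^2\le\nu,\qquad\nm{\m p_j}_\infty\le\nu,\qquad\nm{\m\Phi^H\m p_j}_4\le C_1M^{1/4}. \label{eq:P}
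\end{equation}
There is a constant $C_0$, depending only on $C_1$, with the following property. Let $\epsilon,\theta\in(0,1]$ satisfy
\begin{equation}
\epsilon^2\theta M\ge C_0(M\nu+1)\ln M, \label{eq:UPcond}
\end{equation}
and let $A$ be a Bernoulli set of density $\theta'\le\theta$. With probability at least $1-M^{-3}$, every $\m z\in\bC^M$ satisfies
\begin{equation}
\big|\nm{\m z_A}_1-\theta'\nm{\m z}_1\big|\le\epsilon\theta\nm{\m z}_1+\Lambda\nm{\m z-\m P\m z}_{\m\Phi},\qquad\Lambda=C_0\sqrt{\theta M\lambda(\epsilon^2\theta)}. \label{eq:UP}
\end{equation}
\end{thm}
\begin{IEEEproof}
In this proof $C$ may depend on $C_1$ but not on $C_0\ge1$. Put $\eta=\epsilon^2\theta$. The right side of (\ref{eq:UP}) is a norm in $\m z$. Let $\cZ$ be its unit ball, and let $Z$ be the supremum of the left side over $\cZ$. We must show that $Z\le1$.

The first reduction follows \cite{Tal}. Symmetrize, replace the random signs by standard Gaussian variables $g_j$, and use $\m0\in\cZ$ to drop the absolute value. Since $\big||z_j|-|z_j'|\big|\le|z_j-z_j'|$, we may then apply (a) conditionally on $A$. This gives
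\begin{equation}
EZ\le6E\sup_{\m z\in\cZ}\sum_{j\in A}g_j|z_j|\le6E\sup_{\m z\in\cZ}\Re\ip{\m z_A,\m\xi_A}. \label{eq:sym}
\end{equation}
We split $\m z$ into $\m P\m z$ and $\m u=\m z-\m P\m z$.

Since $\nm{\m z}_1\le1/(\epsilon\theta)$, the first part contributes at most
\[
\frac{E\max_j|\ip{(\m p_j)_A,\m\xi_A}|}{\epsilon\theta}\le C\,\frac{\sqrt{\theta\nu\ln M}+\nu\ln M}{\epsilon\theta}\le CC_0^{-1/2}.
\]
Here we used (d) with $v=\theta\nu$ and $b=\nu$, followed by (\ref{eq:UPcond}).

The vectors $\m u$ satisfy the hypotheses of Lemma \ref{lem:width} with
\[
a=\frac1\Lambda,\qquad\m\Psi=\frac{\m\Phi^H(\m I-\m P)}{\epsilon\theta},\qquad b=\frac C{\epsilon\theta}.
\]
In particular $ab\le C/(C_0\eta^{3/2}\sqrt M)$. Suppose first that $\eta^8M\ge1$, and take $k=\lceil\eta^8M\rceil$. Then $\lambda(k/M)\le8\lambda(\eta)$ and $(Mk)^{1/8}\le2\eta M^{1/4}$. As $E\sqrt{|A|}\le\sqrt{\theta M}$, the second part contributes at most
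\[
CC_0^{-1}+CC_0^{-1/2}\eta^{1/4}\sqrt{\lambda(\eta)}\le CC_0^{-1/2}.
\]
If instead $\eta^8M<1$, then $\ln M\le8\lambda(\eta)$. By (\ref{eq:holder}) the contribution is at most $aE\nm{\m\Phi_A^H\m\xi_A}_\infty\le Ca\sqrt{\theta M\ln M}\le CC_0^{-1}$. In both cases $EZ\le CC_0^{-1/2}$.

Finally we apply (e). On $\cZ$ we have $\nm{\m z}_\infty\le U\triangleq\nu/(\epsilon\theta)+1/\Lambda$. The variances are at most $\theta\nm{\m z}_2^2\le v\triangleq U/\epsilon$. The function $x\lambda(x/M)$ increases on $(0,M]$, and $\eta M\ge\ln M$. Hence $\eta M\lambda(\eta)\ge\frac12\ln^2M$, and
\[
U\le v=\frac\nu\eta+\frac1{C_0\sqrt{\eta M\lambda(\eta)}}\le\frac3{C_0\ln M}.
\]
Taking $t=3\ln M$ in (e) gives $Z\le CC_0^{-1/2}$ with probability at least $1-M^{-3}$. This is at most one for large $C_0$.
\end{IEEEproof}

\subsection{Application: Linearly Many Spikes and Sines}
\begin{thm}\label{thm:bases}
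Let $\m U\in\bC^{M\times M}$ be unitary with entries of modulus at most $b/\sqrt M$. Suppose that $\theta\in(0,1]$ satisfies $\theta M\ge C\ln M$ and $b^2\theta\lambda(\theta)\le c$. Let $S$ and $B$ be Bernoulli sets of density at most $\theta$. With probability at least $1-2M^{-3}$, the following holds for all $\m x$ supported on $S$ and all $\m e$ supported on $B$. The pair $(\m x,\m e)$ is the unique minimizer of $\nm{\m x'}_1+\nm{\m e'}_1$ subject to $\m U\m x'+\m e'=\m U\m x+\m e$.
\end{thm}
\begin{IEEEproof}
Apply Theorem \ref{thm:UP} with $\m P=\m0$ and $\epsilon=1$, first to $B$ with $\m\Phi=\sqrt M\m U/b$ and then to $S$ with $\m\Phi=\sqrt M\m U^H/b$. For every $\m h$ and $\m z=\m U\m h$, adding the two inequalities gives
\[
\nm{\m h_S}_1+\nm{\m z_B}_1\le\left(2\theta+C_0b\sqrt{\theta\lambda(\theta)}\right)\left(\nm{\m h}_1+\nm{\m z}_1\right).
\]
Since $b\ge1$, the first factor on the right is at most $1/4$ for small $c$. Every feasible pair has the form $(\m x+\m h,\m e-\m z)$. By the triangle inequality, its objective exceeds that of $(\m x,\m e)$ by at least $\frac12(\nm{\m h}_1+\nm{\m z}_1)$.
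\end{IEEEproof}

For the Fourier and Hadamard matrices $b=1$, so $\theta$ may be an absolute constant. For random supports, this removes both the factor $\ln M$ and the random phases from the guarantees of \cite{CR,Tropp1}.

\section{Gridless Recovery From Complete and Incomplete Data}\label{sec:main}

\subsection{Assumptions}
Each index of $J$ is, independently, missing with probability $1-p$, in $G$ with probability $p(1-\rho)$, and in $B$ with probability $p\rho$. Here $0<p\le1$ and $0\le\rho<1/2$. Put
\[
L=pM,\qquad\gamma=1-2\rho.
\]
Fix $\Delta>2.52$. From now on constants may depend on $\Delta$. A nonempty set $\cT=\{f_k\}$ is \emph{separated} if $|f_k-f_l|\ge\Delta/M$ for $k\ne l$. Write $\phi_k=s_k/|s_k|$. We consider three signal models, each with a complexity parameter $\kappa$.
\begin{itemize}
\item \emph{Case 1 (arbitrary signal).} $\cT$ is any separated set of at most $K$ points, and the amplitudes are arbitrary. Put $\kappa=K$.
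\item \emph{Case 2 (random phases).} $\cT$ is a fixed separated set of $K$ points. The $\phi_k$ are independent, each has the law of its negative, and the $|s_k|$ are arbitrary. Put $\kappa=\sqrt{K\ln M}$.
\item \emph{Case 3 (random frequencies).} $S\subset\{0,\dots,M-1\}$ is a Bernoulli set of density at most $K/M\le1$. $\cT$ is any separated subset of $\bigcup_{l\in S}[l/M,(l+1)/M)$, and the amplitudes are arbitrary. Put $\kappa=\sqrt{K\lambda(K/M)}$.
\end{itemize}
Everything described as arbitrary, including $\cT$ in Cases 1 and 3 and the error $\m e$, may be chosen after all random quantities are revealed.

\begin{rem}
Case 3 covers every separated subset of $K$ independent uniform frequencies. Except with probability $e^{-cK}$, these points can be embedded in a Poisson process of mean $2K$. The cells hit by that process form a Bernoulli set of density at most $2K/M$.
\end{rem}

\subsection{Basic Lemmas}
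Let $M\ge C$, and define
\[
m=\lceil1.26M/\Delta\rceil,\qquad m'=\lfloor(n-m)/4\rfloor.
\]
Then $m'\ge cM$, and Lemma \ref{lem:FG} applies to every separated set. Put
\[
\omega(f)=\min\Big\{1,\ M^2\min_k|f-f_k|^2\Big\},\qquad\zeta(f)=(1+M|f|)^{-4}.
\]
Weights such as $\omega$ are standard in the stability analysis of super-resolution \cite{CFnoisy}. Call a vector $\m w$ \emph{localized} if $w_j=0$ for $|j|>n-m'$ and $|W(f)|\le C\sum_k\zeta(f-f_k)$, with a fixed large $C$. Such a vector satisfies
\begin{equation}
\nm{\m w}_\infty\le\nm W_{L^1}\le C|\cT|/M. \label{eq:loc}
\end{equation}
The next two lemmas hold for every separated $\cT$. They are proved in the Appendix.

\begin{lem}\label{lem:P}
There is a matrix $\m P$, depending only on $\cT$, such that:
\begin{enumerate}
\item $\m P^H\m w$ is localized whenever $\nm W_{L^\infty}\le1$;
\item $\nm{\m a(f)-\m P\m a(f)}_\cA\le C\omega(f)$ for all $f$;
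\item (\ref{eq:P}) holds for the grid dictionary with $\nu=C|\cT|/M$ and $C_1=C$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:Q}
For all unimodular $\phi_k$ there is a localized vector $\m q$ with
\begin{equation}
Q(f_k)=\phi_k,\qquad|Q(f)|\le1-c\,\omega(f). \label{eq:Q}
\end{equation}
In Case 2 it satisfies $\nm{\m q}_\infty\le C\sqrt{K\ln M}/M$ with probability at least $1-M^{-3}$.
\end{lem}

The polynomial $Q$ does not depend on $\Omega$, $B$ or $\m e$. Theorem \ref{thm:UP} accounts for all three, which is why the outlier values may be adversarial.

\subsection{Recovery Guarantee}
\begin{thm}\label{thm:main}
There is a constant $C_*$, depending only on $\Delta$, with the following property. Consider any of the three cases, with $K\ge C_*\ln M$ in Case 3, and let
\begin{equation}
C_*\sqrt{L\lambda(\gamma^2p)}\le\mu\le\frac{\gamma L}{C_*\kappa}. \label{eq:window}
\end{equation}
With probability at least $1-M^{-2}$, for all admissible signals and all errors $\m e$, every solution of (\ref{eq:LAD}) satisfies
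\begin{equation}
\frac\gamma M\nm{\widehat{\m z}-\m z^o}_1+\frac\mu L\sum_l|\widehat s_l|\,\omega(\widehat f_l)\le\frac{C_*}L\nm{\m e_G}_1. \label{eq:error}
\end{equation}
In particular, if $\m e_G=\m0$, the signal, the frequencies and the amplitudes are recovered exactly.
\end{thm}
\begin{IEEEproof}
Write $\m d=\widehat{\m z}-\m z^o$ and $\Gamma=\sum_l|\widehat s_l|\omega(\widehat f_l)$. Put $\tau=K/M$ in Case 3 and $\tau=0$ otherwise. Condition (\ref{eq:window}) implies
\begin{equation}
\gamma^2L\ge C_*^4\,\kappa^2\lambda(\gamma^2p). \label{eq:size}
\end{equation}
Hence $M\ge C_*^4$ and $\tau\le C_*^{-4}$. The constants $c$ and $C$ below do not depend on $C_*$.

\emph{Step 1: Optimality.} By (\ref{eq:Q}),
\[
\nm{\widehat{\m z}}_\cA\ge\Re\ip{\widehat{\m z},\m q}+c\Gamma,\qquad\nm{\m z^o}_\cA\le\sum_k|s_k|=\ip{\m z^o,\m q}.
\]
Passing from $\m z^o$ to $\widehat{\m z}$ increases the $\ell_1$ loss by at least $\nm{\m d_G}_1-\nm{\m d_B}_1-2\nm{\m e_G}_1$. Since $\widehat{\m z}$ is a minimizer,
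\begin{equation}
c\mu\Gamma+\nm{\m d_G}_1-\nm{\m d_B}_1\le\mu|\ip{\m d,\m q}|+2\nm{\m e_G}_1. \label{eq:opt}
\end{equation}

\emph{Step 2: Clean samples outweigh outliers.} Let $\m P$ be given by Lemma \ref{lem:P}. Put $\m P_0=\m P$ in Case 2, where $\cT$ is fixed, and $\m P_0=\m0$ otherwise. We apply Theorem \ref{thm:UP} to $\Omega$ and to $B$, with the grid dictionary, the matrix $\m P_0$, $\theta=p$ and $\epsilon=\gamma/6$.

In Case 2, (\ref{eq:UPcond}) follows directly from (\ref{eq:size}). In the other cases $\nu=0$, and $x=\gamma^2L$ satisfies $x\ge C_*^4\ln(eM/x)$. Thus $x\ge\min\{\sqrt M,\frac12C_*^4\ln M\}$, which gives (\ref{eq:UPcond}) for large $C_*$.

Since $\nm{\m d_G}_1-\nm{\m d_B}_1=\nm{\m d_\Omega}_1-2\nm{\m d_B}_1$, (\ref{eq:UP}) and (\ref{eq:grid}) yield
\begin{equation}
\nm{\m d_G}_1-\nm{\m d_B}_1\ge\frac{\gamma p}2\nm{\m d}_1-6\Lambda\nm{\m d-\m P_0\m d}_\cA, \label{eq:time}
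\end{equation}
where $\Lambda\le C\sqrt{L\lambda(\gamma^2p)}\le C\mu/C_*$.

\emph{Step 3: Spectral terms.} We claim that
\begin{equation}
\nm{\m d-\m P_0\m d}_\cA\le C\Gamma+\frac{C\kappa}M\nm{\m d}_1,\qquad|\ip{\m d,\m q}|\le C\tau\Gamma+\frac{C\kappa}M\nm{\m d}_1. \label{eq:freq}
\end{equation}
As $\omega$ vanishes on $\cT$, part 2 of Lemma \ref{lem:P} gives $\nm{\m d-\m P\m d}_\cA\le C\Gamma$. In Case 2, (\ref{eq:freq}) follows from this and Lemma \ref{lem:Q}. In the other cases we first show that every localized $\m w$ satisfies
\begin{equation}
|\ip{\m d,\m w}|\le C\tau\nm{\m d}_\cA+\frac{C\kappa}M\nm{\m d}_1. \label{eq:test}
\end{equation}
In Case 1 this follows from (\ref{eq:loc}).

In Case 3 we exchange time and frequency. Let $\m D$ be the matrix with entries $e^{-i2\pi jl/M}$, with rows $l\in\bZ/M\bZ$ and columns $j\in J$. Apply Theorem \ref{thm:UP} to $S$, with the dictionary $\m D$, the zero matrix, $\theta=\tau$ and $\epsilon=1$. It gives
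\begin{equation}
\nm{\m x_{S+r}}_1\le2\tau\nm{\m x}_1+C\kappa\nm{\m x}_{\m D} \label{eq:shift}
\end{equation}
for all $\m x$ and $r=0$. Both norms on the right are invariant under cyclic shifts, so (\ref{eq:shift}) holds for all $r$ on the same event.

Let $t_j=\min\{1,(n-|j|)_+/m'\}$. This taper is a difference of two triangles, and
\[
\Big|\sum_jt_je^{i2\pi jf}\Big|\le\min\Big\{M,\frac1{m'\sin^2\pi f}\Big\}\le\frac{CM}{(1+M|f|)^2}.
\]
Take $\m x=M^{-1}\m D\,\mathrm{diag}(\m t)\,\m d$. The last bound gives $\nm{\m x}_1\le C\nm{\m d}_\cA$, and clearly $\nm{\m x}_{\m D}\le\nm{\m d}_1/M$. The taper equals one on the support of $\m w$, and the $f_k$ lie in distinct cells indexed by $S$. By Parseval's identity,
\[
|\ip{\m d,\m w}|=\Big|\sum_l\overline{W(l/M)}\,x_l\Big|\le C\sum_{|r|\le M/2}(1+|r|)^{-4}\nm{\m x_{S+r}}_1.
\]
Together with (\ref{eq:shift}), this proves (\ref{eq:test}).

By (\ref{eq:dual}) and part 1 of Lemma \ref{lem:P}, the right side of (\ref{eq:test}) also bounds $\nm{\m P\m d}_\cA$. Therefore
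\[
\nm{\m d}_\cA\le C\Gamma+C\tau\nm{\m d}_\cA+\frac{C\kappa}M\nm{\m d}_1.
\]
Since $C\tau\le1/2$, the first inequality of (\ref{eq:freq}) follows. Inserting it in (\ref{eq:test}) with $\m w=\m q$ gives the second.

\emph{Step 4: Conclusion.} Combining (\ref{eq:opt})--(\ref{eq:freq}), we obtain
\[
c\mu\Gamma+\frac{\gamma p}2\nm{\m d}_1\le2\nm{\m e_G}_1+C(\Lambda+\mu\tau)\Gamma+C(\Lambda+\mu)\frac\kappa M\nm{\m d}_1.
\]
For large $C_*$ the three numbers $\Lambda/\mu$, $\tau$ and $\mu\kappa/(\gamma L)$ are small. The last two terms are then at most half of the left side, and dividing by $L$ gives (\ref{eq:error}). At most three random events were used, each failing with probability at most $M^{-3}$.

If $\m e_G=\m0$, then $\widehat{\m z}=\m z^o$ and every $\widehat f_l$ with $\widehat s_l\neq0$ lies in $\cT$. The amplitudes agree because the vectors $\m a(f_k)$ are linearly independent.
\end{IEEEproof}

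\subsection{Implications of the Guarantee}
\subsubsection{Number of sinusoids} The lower end of (\ref{eq:window}) depends on neither $K$ nor the noise level. With this choice of $\mu$, (\ref{eq:window}) reduces to (\ref{eq:size}). For fixed $p$ and $\rho$, Cases 1, 2 and 3 thus allow
\[
K\asymp\sqrt M,\qquad K\asymp M/\ln M,\qquad K\asymp M,
\]
respectively. For heavily incomplete data and fixed $\rho$, Case 3 needs $O(K\ln^2(eM/K))$ samples.

\subsubsection{Resolution} The number $2.52$ enters only through Lemma \ref{lem:FG}. If that lemma holds for large $m$ with some constant $c_0\geq1$ in place of $1.26$, then Theorem \ref{thm:main} holds for every $\Delta>2c_0$.

\subsubsection{GLS without tuning} When a small constant fraction of the samples is corrupted or missing, the weight built into GLS is already admissible.

\begin{cor}\label{cor:GLS}
There is $c_*>0$, depending only on $\Delta$, such that the conclusion of Theorem \ref{thm:main} holds for $\mu=\sqrt{|\Omega|}$ when (\ref{eq:window}) is replaced by $\rho\le c_*$, $p\ge1-c_*$ and $\kappa\le c_*\sqrt M$.
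\end{cor}
\begin{IEEEproof}
Only Step 2 changes. Fix a small constant $\theta\le1/12$. Apply Theorem \ref{thm:UP} with $\epsilon=1$ to $J\setminus\Omega$ and to $B$. Its hypotheses hold if $c_*$ is small in terms of $\theta$, because $1\le\kappa^2\le c_*^2M$. Now
\[
\nm{\m d_G}_1-\nm{\m d_B}_1=\nm{\m d}_1-\nm{\m d_{J\setminus\Omega}}_1-2\nm{\m d_B}_1,
\]
so (\ref{eq:time}) holds with $\Lambda=C_0\sqrt{\theta\lambda(\theta)M}$. Also $|\Omega|\ge M/2$ except with probability $e^{-cM}\le M^{-3}$. Choosing $\theta$ and then $c_*$ small makes $\Lambda/\mu$, $\tau$ and $\mu\kappa/(\gamma L)$ as small as Steps 3 and 4 require.
\end{IEEEproof}

\section{Sharpness of the Guarantees}\label{sec:converse}
The order $M$ in Case 3 is optimal, since more than $M$ amplitudes cannot be determined from $M$ samples. The restriction $\rho<1/2$ is also necessary. At $\rho=1/2$, the outliers $\m y_B=-\m z^o_B$ give the same data distribution for $\m z^o$ and $-\m z^o$. The other two orders follow from the Dirac comb, whose use as an obstruction is classical \cite{DH,CR}.

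\begin{thm}\label{thm:converse}
Let $\rho>0$, $K\le M/\Delta$, $\cT=\{0,1/K,\dots,(K-1)/K\}$ and $\m e_G=\m0$.
\begin{enumerate}
\item Let all $s_k=1$, and let $e_j\ne0$ on $B$. The probability that $\m z^o$ minimizes (\ref{eq:LAD}) for some $\mu>0$ is at most
\[
\frac4{\rho L}+\frac1K\sqrt{\frac{8L}\rho}.
\]
\item Let the $s_k$ be independent standard circular Gaussian variables, independent of $(\Omega,B)$, and let $\m y_B=\m0$. If $K\ln K\ge4L\ln(1/\rho)$, then every estimator recovers $\m z^o$ with probability at most $e^{-\sqrt K}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
In part 1, $z^o_j$ equals $K$ when $K$ divides $j$ and vanishes otherwise, and $\nm{\m z^o}_\cA=K$. Suppose that $\m z^o$ is a minimizer. Comparison with $\m z=\m0$ gives $\mu\le|\Omega\cap K\bZ|$.

Next let $v_j=e_j/|e_j|$ on $B$ and $v_j=0$ elsewhere. By (\ref{eq:dual}) and Parseval's identity, $\nm{\m v}_\cA\le\nm{\m v}_2=\sqrt{|B|}$. For small $t>0$, passing to $\m z^o+t\m v$ lowers the loss by $t|B|$. Hence $\mu\ge\sqrt{|B|}$, and so
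\[
\sqrt{|B|}\le|\Omega\cap K\bZ|.
\]
By Chebyshev's inequality, $|B|<\rho L/2$ has probability at most $4/(\rho L)$. Since $E|\Omega\cap K\bZ|\le2L/K$, Markov's inequality gives the second term.

In part 2, $\m z^o$ is $K$-periodic, and its values on the $K$ residue classes are independent Gaussian variables. If a class contains no index of $G$, its value is independent of the data and is recovered with probability zero. Each class has at most $2M/K$ indices. It therefore misses $G$ with probability at least
\[
(1-p+p\rho)^{2M/K}\ge\rho^{2L/K}\ge K^{-1/2}.
\]
These events are independent, so none occurs with probability at most $e^{-\sqrt K}$.
\end{IEEEproof}

\begin{rem}
For complete data, part 1 shows that the program fails with probability tending to one when $K$ and $\rho M$ are both of order $M/\ln^2M$. This holds even if the outlier phases are uniform. Thus the theorem of \cite{FTWZ} is false without its assumption on the signal phases.
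\end{rem}

\section{Conclusion}\label{sec:conclusion}
Toeplitz-plus-diagonal covariance fitting was shown to correct any fixed fraction below one half of randomly located outliers with arbitrary values. For fixed sampling and outlier rates, the order of the number of recoverable sinusoids was determined in three signal models. The same argument gave recovery of linearly many spikes and sines by basis pursuit.

The constants were not optimized, and the separation constant must exceed $2.52$ strictly. We have not shown that the factor $\lambda(\gamma^2p)$ in (\ref{eq:size}) is necessary when $p$ or $\gamma$ tends to zero. The $\sqrt M$ limit in Case 1 concerns the program (\ref{eq:LAD}) only, and we do not know whether another polynomial-time method can exceed it.

\appendices

\section{Proof of Lemma \ref{lem:P}}\label{app:P}
Let $\psi(f)=\big(\sin(\pi m'f)/(m'\sin\pi f)\big)^4$. This nonnegative trigonometric polynomial has degree at most $2m'$, with $\psi(0)=1$ and $\psi'(0)=0$. Since $m'\asymp M$,
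\begin{equation}
\int_0^1\psi\ge\frac cM,\qquad|\psi^{(r)}(f)|\le CM^r\zeta(f)\quad(r=0,1,2). \label{eq:psi}
\end{equation}
Separation gives $\sum_k\zeta(f-f_k)\le C$.

By Lemma \ref{lem:FG}, choose $V_k$ equal to $1$ at $f_k$ and to $-1$ at the other points of $\cT$. Then $(1+\Re V_k)/2$ has values in $[0,1]$ and equals $\delta_{kl}$ at $f_l$. Its derivative therefore vanishes on $\cT$. Put
\[
\alpha_k(f)=\frac{1+\Re V_k(f)}2\,\psi(f-f_k),\qquad\beta_k(f)=\alpha_k(f)\,\frac{\sin2\pi m'(f-f_k)}{2\pi m'}.
\]
These polynomials have degree at most $m+3m'\le n-m'$, and
\begin{equation}
\alpha_k(f_l)=\beta_k'(f_l)=\delta_{kl},\qquad\alpha_k'(f_l)=\beta_k(f_l)=0,\qquad|\alpha_k(f)|+M|\beta_k(f)|\le C\zeta(f-f_k). \label{eq:hermite}
\end{equation}
Define $\m P$ by requiring that $\m P^H\m w$ be the coefficient vector of
\[
\mathcal IW=\sum_k\big(W(f_k)\alpha_k+W'(f_k)\beta_k\big).
\]
Part 1 follows from (\ref{eq:hermite}) and Bernstein's inequality.

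If $\nm W_{L^\infty}\le1$, then $W-\mathcal IW$ is bounded by $C$, has second derivative bounded by $CM^2$, and has double zeros on $\cT$. Hence
\[
|\ip{\m a(f)-\m P\m a(f),\m w}|=|W(f)-\mathcal IW(f)|\le C\omega(f).
\]
By (\ref{eq:dual}) this is part 2.

For part 3, let $I_k$ be the interval of length $1/M$ centered at $f_k$. These intervals are disjoint, and $|W(f_k)|\le\int_{I_k}(M|W|+|W'|)$. The same bound applies to $W'$. The inequalities of H\"older and Bernstein then give, for $1\le r\le\infty$,
\begin{equation}
|\ip{\m p_j,\m w}|\le\nm{\mathcal IW}_{L^1}\le C\int_{\bigcup_kI_k}\Big(|W|+\frac{|W'|}M+\frac{|W''|}{M^2}\Big)\le C\Big(\frac{|\cT|}M\Big)^{1-1/r}\nm W_{L^r}. \label{eq:sieve}
\end{equation}
Taking $r=2$ bounds $\nm{\m p_j}_2$. Taking $r=\infty$ with $\m w$ a coordinate vector bounds $\nm{\m p_j}_\infty$.

Finally let $X(f)=\m a(f)^H\m p_j$. For $F\in L^{4/3}$ we have $\int X\overline F=\ip{\m p_j,\m w}$, where $W$ is a Fourier partial sum of $F$. By (\ref{eq:sieve}) and the theorem of M.~Riesz, this is at most $C\nm F_{L^{4/3}}$ in modulus. Thus $\nm X_{L^4}\le C$. The polynomial $|X|^4$ has degree less than $8M$, so its average over the grid equals its integral. Hence $\nm{\m\Phi^H\m p_j}_4^4=8M\nm X_{L^4}^4\le CM$.

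\section{Proof of Lemma \ref{lem:Q}}
Lemma \ref{lem:FG} gives neither quadratic decay nor local dependence on the phases. We obtain both from the spare degree $m'$. Let $R\ge2$ be a large constant. Until $R$ is fixed, $C$ does not depend on it. Put $t=\lfloor M/(16R)\rfloor$. For large $R$ and $M\ge16R$, we have $M/(32R)\le t\le m'$.

\emph{Local interpolants.} For a frequency $g$ let $\cT_g=\{f_k:|f_k-g|\le R/M\}$. If $\cT_g$ is empty, put $V_g=0$. Otherwise consider the convex hull of the points $\pm e^{i2\pi tf_k}$, $f_k\in\cT_g$. It is a centrally symmetric polygon or a segment, hence a Minkowski sum of centered segments. Comparing support functions gives
\[
\max_{f_k\in\cT_g}|\cos2\pi t(f-f_k)|=\sum_r|h_r(f)|
\]
with real trigonometric polynomials $h_r$ of degree $t$. By Lemma \ref{lem:FG}, choose $X_r$ of degree at most $m$ with $|X_r|\le1$ and $X_r(f_k)=\phi_k\,\mathrm{sgn}\,h_r(f_k)$ on $\cT_g$, where $\mathrm{sgn}\,0=1$. Then $V=\sum_rh_rX_r$ has degree at most $m+m'$ and satisfies
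\[
V(f_k)=\phi_k\quad(f_k\in\cT_g),\qquad|V(f)|\le\max_{f_k\in\cT_g}|\cos2\pi t(f-f_k)|.
\]
Let $V_g$ be the unique polynomial of least $L^2$ norm with these three properties. It depends only on $\cT_g$ and the phases there, and it is an odd Borel function of these phases.

If $|f-g|\le R/M$ and $f_k\in\cT_g$, then $2\pi t|f-f_k|\le\pi/4$. Since $\cos x\le1-x^2/4$ on $[0,\pi/4]$,
\begin{equation}
|V_g(f)|\le1-\frac{\omega(f)}{200R^2}\qquad\text{for }|f-g|\le R/M. \label{eq:Vg}
\end{equation}

\emph{Gluing.} Let $\chi=\psi/\int\psi$, and define
\[
Q_0(f)=\int_0^1\chi(f-g)V_g(f)\,dg,\qquad E_k(f)=\int_{|g-f_k|>R/M}\chi(f-g)\big(V_g(f)-\phi_k\big)\,dg,
\]
\[
Y=\sum_k\big(E_k(f_k)\alpha_k+E_k'(f_k)\beta_k\big),\qquad Q=Q_0-Y.
\]
The degree of $Q$ is at most $m+3m'\le n-m'$. For large $R$, at least half of the mass of $\chi$ lies within $R/(2M)$ of the origin. By (\ref{eq:Vg}),
\[
|Q_0|\le1-\frac{\omega}{400R^2}.
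\]
The function $Q_0-E_k$ is the same average as $Q_0$, with $V_g$ replaced by the constant $\phi_k$ when $|g-f_k|>R/M$. It therefore equals $\phi_k$ at $f_k$, and it obeys the same bound for $|f-f_k|\le1/M$.

On this interval, (\ref{eq:psi}) and Bernstein's inequality give $|E_k^{(r)}|\le CM^rR^{-3}$ for $r\le2$. By (\ref{eq:hermite}) we get $|Y|\le CR^{-3}$, and hence $|Y''|\le CM^2R^{-3}$ everywhere. Moreover, $E_k-Y$ has a double zero at $f_k$, so $|E_k-Y|\le CR^{-3}\omega$ on the interval.

Use $Q=(Q_0-E_k)+(E_k-Y)$ within $1/M$ of $f_k$, and $Q=Q_0-Y$ elsewhere, where $\omega=1$. This gives $Q(f_k)=\phi_k$ and
\[
|Q|\le1-\Big(\frac1{400R^2}-\frac C{R^3}\Big)\omega.
\]
Fixing $R$ large proves (\ref{eq:Q}). Since $V_g=0$ unless $g$ is within $R/M$ of $\cT$, (\ref{eq:psi}) and (\ref{eq:hermite}) show that $\m q$ is localized.

\emph{Random phases.} Changing one phase $\phi_k$ affects $V_g$ only for $|g-f_k|\le R/M$. It thus changes $Q_0(f)$ by at most $C\zeta(f-f_k)$. It changes $E_l(f_l)$ and $E_l'(f_l)/M$ by at most $C\zeta(f_l-f_k)$ for every $l$. By (\ref{eq:hermite}), $Q$ changes by at most $C/M$ in $L^1$, and so each coefficient $q_j$ changes by at most $C/M$.

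The vector $\m q$ is an odd function of the phases, so $E\m q=\m0$ in Case 2. The bounded differences inequality, applied to real and imaginary parts, gives
\[
\Pr(|q_j|>x)\le4\exp(-cx^2M^2/K).
\]
A union bound over $j$ with $x=C\sqrt{K\ln M}/M$ completes the proof.

\begin{thebibliography}{99}
\bibitem{DH} D.~L. Donoho and X.~Huo, ``Uncertainty principles and ideal atomic decomposition,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.
\bibitem{CR} E.~J. Cand\`es and J.~Romberg, ``Quantitative robust uncertainty principles and optimally sparse decompositions,'' \emph{Found. Comput. Math.}, vol.~6, 2006.
\bibitem{Tropp1} J.~A. Tropp, ``On the conditioning of random subdictionaries,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~25, 2008.
\bibitem{Tropp2} J.~A. Tropp, ``On the linear independence of spikes and sines,'' \emph{J. Fourier Anal. Appl.}, vol.~14, 2008.
\bibitem{MT} M.~B. McCoy and J.~A. Tropp, ``Sharp recovery bounds for convex demixing, with applications,'' \emph{Found. Comput. Math.}, vol.~14, 2014.
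\bibitem{NT} N.~H. Nguyen and T.~D. Tran, ``Exact recoverability from dense corrupted observations via $\ell_1$-minimization,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Li} X.~Li, ``Compressed sensing and matrix completion with constant proportion of corruptions,'' \emph{Constr. Approx.}, vol.~37, 2013.
\bibitem{CD} X.~Chen and A.~De, ``Reconstruction under outliers for Fourier-sparse functions,'' in \emph{Proc. ACM-SIAM SODA}, 2020.
\bibitem{CF} E.~J. Cand\`es and C.~Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Commun. Pure Appl. Math.}, vol.~67, 2014.
\bibitem{FG} C.~Fernandez-Granda, ``Super-resolution of point sources via convex programming,'' \emph{Inf. Inference}, vol.~5, 2016.
\bibitem{TBSR} G.~Tang, B.~N. Bhaskar, P.~Shah, and B.~Recht, ``Compressed sensing off the grid,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{BTR} B.~N. Bhaskar, G.~Tang, and B.~Recht, ``Atomic norm denoising with applications to line spectral estimation,'' \emph{IEEE Trans. Signal Process.}, vol.~61, 2013.
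\bibitem{CC} Y.~Chen and Y.~Chi, ``Robust spectral compressed sensing via structured matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{NK} Z.~Naik and D.~Kundu, ``Least absolute deviations estimation for sinusoidal models,'' arXiv:2606.13242, 2026.
\bibitem{FTWZ} C.~Fernandez-Granda, G.~Tang, X.~Wang, and L.~Zheng, ``Demixing sines and spikes: Robust spectral super-resolution in the presence of outliers,'' \emph{Inf. Inference}, vol.~7, 2018.
\bibitem{YX} Z.~Yang and L.~Xie, ``On gridless sparse methods for line spectral estimation from complete and incomplete data,'' \emph{IEEE Trans. Signal Process.}, vol.~63, 2015.
\bibitem{SBL} P.~Stoica, P.~Babu, and J.~Li, ``New method of sparse parameter estimation in separable models and its use for spectral analysis of irregularly sampled data,'' \emph{IEEE Trans. Signal Process.}, vol.~59, 2011.
\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, 3rd~ed. Cambridge Univ. Press, 2002.
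\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{Sidak} Z.~\v Sid\'ak, ``Rectangular confidence regions for the means of multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.}, vol.~62, 1967.
\bibitem{Massart} P.~Massart, ``About the constants in Talagrand's concentration inequalities for empirical processes,'' \emph{Ann. Probab.}, vol.~28, 2000.
\bibitem{Carl} B.~Carl, ``Inequalities of Bernstein--Jackson-type and the degree of compactness of operators in Banach spaces,'' \emph{Ann. Inst.Ourier}, vol.~35, 1985.
\bibitem{RV} M.~Rudelson and R.~Vershynin, ``On sparse reconstruction from Fourier and Gaussian measurements,'' \emph{Commun. Pure Appl. Math.}, vol.~61, 2008.
\bibitem{Gluskin} E.~D. Gluskin, ``Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces,'' \emph{Math. USSR-Sb.}, vol.~64, 1989.
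\bibitem{Tal} M.~Talagrand, ``Embedding subspaces of $L_1$ into $\ell_1^N$,'' \emph{Proc. Amer. Math. Soc.}, vol.~108, 1990.
\bibitem{CFnoisy} E.~J. Cand\`es and C.~Fernandez-Granda, ``Super-resolution from noisy data,'' \emph{J. Fourier Anal. Appl.}, vol.~19, 2013.
\end{thebibliography}

\end{document}
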